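\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Res}{\mathrm{R}_C}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The abstract representations of compact simple groups]
{The abstract linear representations of compact simple groups over real closed
fields and rings of functions}
\author{Claude}
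\date{Autonomous unpublished manuscript}

\begin{abstract}
Borel and Tits conjectured that an abstract linear representation of an
isotropic simple algebraic group is obtained by mapping the ground field into a
finite-dimensional commutative algebra and then applying an algebraic
representation. For anisotropic groups over real closed fields, Weisfeiler
described the homomorphisms with Zariski-dense image in a simple group. We solve
the problem for the latter groups with no assumption on the image or on the
target field: every finite-dimensional representation has the form predicted by
Borel and Tits, the field being replaced by its ring of bounded elements. The
same theorem holds over real commutative Banach algebras and rings of smooth
functions. It thus describes all finite-dimensional representations, continuous
or not, of the perfect compact connected groups and of the identity components
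of the current groups $C^\infty(M,G)$. We also show that first cohomology with
adjoint coefficients is a space of derivations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions, basics and known results}

Let $G$ be a smooth connected affine group over a field $k$, with Lie algebra
$\fg$, and let $A$ be a commutative $k$-algebra. An \emph{abstract
representation} of a subgroup $E$ of $G(A)$ over a field $\KK$ is a group
homomorphism $\rho:E\to\GL_N(\KK)$, with $N$ finite. No continuity or regularity
is required of $\rho$.

\subsubsection{Standard representations}

Let $C$ be a finite-dimensional commutative $\KK$-algebra, possibly zero, and
$f:A\to C$ a homomorphism of unital rings. We regard $C$ as a $k$-algebra
through $f$, extend the scalars of $G$ to $C$, and write $\Res(G)$ for the Weil
restriction of the result to $\KK$. This is a smooth connected $\KK$-group with
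group of points $G(C)$, Lie algebra $\fg\otimes_kC$ and dimension
$\dim(G)\dim(C)$. Over $\overline{\KK}$ it is an extension of a product of base
changes of $G$ by a connected unipotent group (see \cite[A.5]{CoGP}).

Let $F:G(A)\to G(C)$ be induced by $f$. We call $\rho$ \emph{standard} if, for
some pair $(C,f)$ and some morphism of $\KK$-groups $\sigma:\Res(G)\to\GL_N$,
\begin{equation}\label{standard}
\rho(g)=\sigma(F(g))\qquad\text{for all } g\in E.
\end{equation}

The nilpotent elements of $C$ record derivations. For instance, take
$C=\KK[\eps]$ with $\eps^2=0$. Then $f=f_0+\eps d$, where $f_0:A\to\KK$ is a
ring homomorphism and $d$ belongs to the space $\Der(A,\KK)$ of additive maps
with $d(ab)=f_0(a)d(b)+f_0(b)d(a)$. If $d(k)=0$ and $G$ is a matrix group, then
\begin{equation}\label{cd}
F(g)=(1+\eps c_d(g))F_0(g),\qquad c_d(g):=d(g)F_0(g)^{-1},
\end{equation}
where $F_0$ is induced by $f_0$. The map $c_d$ is a $1$-cocycle with adjoint
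coefficients. Cardinali, Giuzzi and Pasini \cite{CGP}, building on Taussky and
Zassenhaus \cite{TZ}, show that such cocycles account for the whole relatively
universal cover of the adjoint embedding of the long root geometry of
$\mathrm{SL}(n+1,\KK)$.

\subsubsection{The problem of Borel and Tits}

Let $A=k$ be infinite and let $G$ be simply connected, absolutely almost simple
and isotropic. Borel and Tits \cite{BT} described the homomorphisms of the
subgroup generated by the unipotent radicals of the parabolic $k$-subgroups when
the image has reductive Zariski closure. They conjectured that
\eqref{standard} holds without this restriction \cite[8.19]{BT}; see also
\cite{T70}. Tits \cite{T74} sketched a proof for $k=\KK=\RR$. Further cases are
proved in \cite{Se,LR,R1,R2,BR,RR}, always by means of unipotent root subgroups.

Anisotropic groups have no such subgroups, and much less is known about them
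(see \cite{JWW} and the introduction of \cite{Ch}). Cartan \cite{Ca} and van der
Waerden \cite{vdW} proved that the bounded representations of a compact
semisimple Lie group are continuous. The closest result to ours is due to
Weisfeiler \cite{W}. For an anisotropic simple group over a real closed field,
he showed that a homomorphism with dense image in a simple group comes from a
homomorphism defined on a valuation ring of that field. Dense image in a simple
group excludes all the representations that involve derivations.

\subsubsection{Compact simple groups and admissible rings}

Let $\RR_0$ be the field of real algebraic numbers. By a \emph{compact simple
group} we mean a simply connected, absolutely almost simple $\RR_0$-group $G$
with $G(\RR)$ compact. There is one for each Dynkin type. We realize it as a
group of orthogonal matrices.

Let $A$ be a commutative $\RR_0$-algebra with a real-valued submultiplicative
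seminorm such that $\|1\|=1$ and $\|ra\|=|r|\,\|a\|$ for $r\in\RR_0$. Tuples
receive the maximum seminorm. We call $A$ \emph{admissible} if it satisfies the
following implicit function property.

\begin{itemize}
\item[(IF)] Let $P(x,y)$ be an $n$-tuple of polynomials over $\RR_0$ in
$x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_n)$, with $P(0,0)=0$ and
$\partial P/\partial y$ invertible at $(0,0)$. For every sufficiently small
$\eta>0$ there is $\delta>0$ such that, whenever $a\in A^m$ and
$\|a\|<\delta$, exactly one $b\in A^n$ with $\|b\|<\eta$ satisfies $P(a,b)=0$.
\end{itemize}

The seminorm defines a topology, possibly non-Hausdorff, on the $A$-points of
every affine $\RR_0$-variety. For an affine $\RR_0$-group $L$, let $L(A)^0$ be
the intersection of the open subgroups of $L(A)$. The following examples are
checked in Appendix~\ref{appA}.

\begin{enumerate}
\item[(a)] Every commutative unital real Banach algebra $A$ is admissible, and
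$G(A)^0$ is the identity component of $G(A)$. For the algebra $\ell^\infty(I)$
of bounded real functions on a set $I$, we get the full product $G(\RR)^I$.
\item[(b)] For a compact manifold $M$, the ring $A=C^\infty(M)$ with the
supremum norm is admissible, and $G(A)^0$ is the identity component of
$C^\infty(M,G(\RR))$.
\item[(c)] Let $R$ be a real closed field, $\cO_R$ the ring of its elements
bounded in absolute value by an integer, and $\mathrm{st}:\cO_R\to\RR$ the
standard part map. With $\|a\|=|\mathrm{st}(a)|$, the ring $\cO_R$ is
admissible and $G(\cO_R)^0=G(R)$.
\end{enumerate}

\subsection{The main results}

From now on $A$ is admissible and $G$ is a compact simple group. We regard
$\SU_2$ as the group of unit quaternions. For $g\in\SU_2$, let
$\bar g\in\SO_3$ be the rotation $v\mapsto gvg^{-1}$ of the pure quaternions. We
begin with this group.

\begin{lemma}\label{main lemma}
Let $\ch(\KK)=0$, let $\rho$ be an abstract representation of $\SU_2(A)^0$ over
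$\KK$, and let $H$ be the Zariski closure of its image. There are a
finite-dimensional commutative $\KK$-algebra $C$, a ring homomorphism
$f:A\to C$ whose image spans $C$, and an identification of $\mathrm{Lie}(H)$
with $C^3$, equipped with the cross product, such that
\[\Ad(\rho(g))=f(\bar g)\qquad\text{for all } g\in\SU_2(A)^0.\]
\end{lemma}

A single subgroup of type $A_1$ then controls the representation in any rank.

\begin{theorem}\label{main theorem}
Let $\rho:G(A)^0\to\GL_N(\KK)$ be an abstract representation. If $\ch(\KK)>0$
then $\rho$ is trivial. If $\ch(\KK)=0$ then $\rho$ is standard. More precisely,
\eqref{standard} holds for a triple $(C,f,\sigma)$ such that $f(A)$ spans $C$,
the morphism $\sigma$ has finite kernel, and its image is the Zariski closure of
the image of $\rho$.
\end{theorem}

Conversely, every triple $(C,f,\sigma)$ defines a representation, so the
theorem lists all of them. Our first corollary removes the hypothesis on the
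image from Weisfeiler's theorem.

\begin{corollary}\label{cor rcf}
Every anisotropic, simply connected, absolutely almost simple group over a real
closed field $R$ is a base change of a compact simple group $G$. Every abstract
representation of $G(R)=G(\cO_R)$ is standard, with $f$ defined on $\cO_R$. If
$R$ is archimedean then $f$ is defined on the whole of $R$.
\end{corollary}

A compact connected topological group equal to its commutator subgroup is a
quotient of a product $\prod_tG_t(\RR)^{I_t}$, where $G_t$ runs through the
compact simple groups and the $I_t$ are sets \cite[Chapter 9]{HM}. The next
corollary therefore describes the representations of all such groups.

\begin{corollary}\label{cor compact}
An $N$-dimensional abstract representation of $\prod_tG_t(\RR)^{I_t}$ is trivial
on the product of all the factors for which $G_t$ has rank at least
$\max(N,9)$. On each of the finitely many other factors $G_t(\RR)^{I_t}$ it is
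standard, with $f$ defined on $\ell^\infty(I_t)$.
\end{corollary}

\begin{corollary}\label{cor current}
Let $M$ be a compact manifold. Every abstract representation of the identity
component of $C^\infty(M,G(\RR))$ is standard. A real representation with
bounded image has the form $g\mapsto\sigma(g(x_1),\dots,g(x_r))$, for points
$x_i\in M$ and a continuous representation $\sigma$ of $G(\RR)^r$.
\end{corollary}

Finally, the cocycles \eqref{cd} play the same role here as they do for
$\mathrm{SL}(n+1,\KK)$.

\begin{corollary}\label{cor H1}
Let $\ch(\KK)=0$ and let $f_0:A\to\KK$ be a ring homomorphism. Let $G_0$ be the
base change of $G$ along $f_0$, with Lie algebra $\fg_0$. Let $V$ be an
irreducible rational $G_0$-module, on which $G(A)^0$ acts through $F_0$. If
$V\not\cong\fg_0$ then $H^1(G(A)^0,V)=0$. The map $d\mapsto c_d$ induces an
isomorphism
\[\Der(A,\KK)\cong H^1(G(A)^0,\fg_0).\]
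\end{corollary}

\begin{remark}
Our plan resembles that of \cite{CGP}. There, the growth of an unknown extension is
limited by a generation property of the geometry. The extension is then matched
with one built from derivations, by following a point together with its
stabilizer. Here the stabilizers are the circles of rotations about an axis,
generation by circles bounds the dimension of the Zariski closure, and the
groups $\Res(G)$ attain the bound. The coordinatization in Section~\ref{sec lie}
is an easy instance of the theory of Lie algebras with an action of $S_4$, for
which see Elduque and Okubo \cite{EO}. Lemma~\ref{dense} is a Zariski version of
a device familiar from automatic continuity. Passing to the closure of a graph
is common in superrigidity.
\end{remark}

\begin{remark}
We know the sketch \cite{T74} only through the account in \cite{R1}, and it may
cover compact Lie groups. We therefore make no claim of priority for $A=\RR$
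with real or complex coefficients. For $A=\KK=\RR$ and $G=\SU_2$, the
isomorphism in Corollary~\ref{cor H1} is dual to the known description of
$H_1(\SO_3(\RR),\RR^3)$ by K\"ahler differentials; see Dupont and Sah \cite{DS}.
We do not treat anisotropic groups over arbitrary fields.
\end{remark}

\noindent{\bf Organization of the paper.} Section~\ref{sec tools} collects the
facts on circles, Zariski closures and Weil restrictions that we need.
Lemma~\ref{main lemma} and Theorem~\ref{main theorem} are proved in
Section~\ref{sec proofs}, and the first three corollaries in
Section~\ref{sec cor}. Appendix~\ref{appA} deals with the examples of admissible
rings and Appendix~\ref{appB} with Corollary~\ref{cor H1}.

\section{Circles and Zariski closures}\label{sec tools}

A statement is said to hold \emph{near} a point if it holds on some
neighbourhood of that point. An element of $A$ is \emph{small} if it is near
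$0$. We use Tarski's principle: a first-order statement about ordered fields
with parameters in $\RR_0$ which holds in $\RR$ holds in every real closed
field.

\subsection{Generation by circles}

Applying (IF) to $(1+x)(1+y)-1$, we see that the elements of $A$ near $1$ are
invertible and that inversion is continuous at $1$.

\begin{lemma}\label{etale}
Let $\varphi:X\to Y$ be a morphism of affine $\RR_0$-varieties, \'etale at
$x\in X(\RR_0)$. Then $\varphi$ is injective near $x$ in $X(A)$, and it maps
every neighbourhood of $x$ onto a neighbourhood of $\varphi(x)$ in $Y(A)$.
\end{lemma}
\begin{proof}
By the observation on inverses, we may replace $X$ by a principal open subset
containing $x$. We may then assume that
$\RR_0[X]=\RR_0[Y][y_1,\dots,y_n]/(P_1,\dots,P_n)$, with
$\det(\partial P/\partial y)$ invertible \cite[Tag 00U9]{St}. Translate the
coordinates so that $x$ is the origin and apply (IF).
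\end{proof}

Let $S$ be the group $\{(c,s):c^2+s^2=1\}$, with the multiplication of complex
numbers. The Cayley map
\[\kappa(t)=\Big(\frac{1-t^2}{1+t^2},\frac{2t}{1+t^2}\Big)\]
is an open immersion of $\{1+t^2\neq0\}$ into $S$. A \emph{circle} of $G$ is a
non-trivial homomorphism $S\to G$ defined over $\RR_0$.

\begin{lemma}\label{circle}
The group $S(A)^0$ is open in $S(A)$, has no proper open subgroup, and is
divisible.
\end{lemma}
\begin{proof}
Choose a ball $B$ about $0$ in $A$ on which $1+t^2$ has an inverse of seminorm
at most $2$. Then $\kappa$ is bounded and Lipschitz on $B$. For $t\in B$,
\[\kappa(t)=\prod_{j=1}^n\kappa(jt/n)\,\kappa((j-1)t/n)^{-1},\]
and the factors tend uniformly to $1$ as $n$ grows. Hence every open subgroup
contains $\kappa(B)$, which is a neighbourhood of $1$ by Lemma~\ref{etale}. This
gives the first two claims. The map $z\mapsto z^n$ is \'etale, so the $n$-th
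powers of the elements of $S(A)^0$ form an open subgroup. This gives the third.
\end{proof}

Let $\gamma$ be a circle of $G$ and put $e=\dim(G)$. Since $\fg$ is simple and
$G(\RR_0)$ is Zariski-dense in $G$, there are $G(\RR_0)$-conjugates
$\gamma_1,\dots,\gamma_e$ of $\gamma$ whose tangent vectors form a basis of
$\fg$. We call such a family a \emph{frame}.

\begin{lemma}\label{frame}
Let $\gamma_1,\dots,\gamma_e$ be a frame. For every neighbourhood $U$ of $1$ in
$S(A)$, the set $\gamma_1(U)\cdots\gamma_e(U)$ is a neighbourhood of $1$ in
$G(A)$. The group $G(A)^0$ is open and is generated by the groups
$\gamma_j(S(A)^0)$. It has no proper open subgroup and it contains $G(\RR_0)$.
\end{lemma}
\begin{proof}
The product map $S^e\to G$ is \'etale at the identity, whence the first claim.
The groups $\gamma_j(S(A)^0)$ therefore generate an open subgroup. By continuity
of the $\gamma_j$, this subgroup lies in every open subgroup. So it is $G(A)^0$,
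and it has no proper open subgroup.

As $G(\RR)$ is compact and connected, the following holds.
\begin{itemize}
\item[($*$)] For every rational $\eta>0$ there is $n$ such that each element of
$G(\RR)$ is a product of $n$ elements of $G(\RR)$ whose entries differ from
those of the identity matrix by less than $\eta$.
\end{itemize}
By Tarski's principle ($*$) holds over $\RR_0$. Thus $G(\RR_0)$ lies in every
open subgroup of $G(A)$.
\end{proof}

\subsection{A bound on the dimension}

In this subsection closures are Zariski closures.

\begin{lemma}\label{dense}
Let $E$ be a topological group with no proper open subgroup, and let $\rho$ be
an abstract homomorphism from $E$ to the $\KK$-points of an affine $\KK$-group.
Then $\overline{\rho(U)}=\overline{\rho(E)}$ for every neighbourhood $U$ of $1$.
\end{lemma}
\begin{proof}
By noetherianity there is an open neighbourhood $U_0$ of $1$ for which
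$Y=\overline{\rho(U_0)}$ is minimal. Every smaller neighbourhood gives the same
set $Y$. If $g\in U_0$, then
\[\rho(g)Y=\overline{\rho\big(g\,(U_0\cap g^{-1}U_0)\big)}\subseteq Y.\]
The descending chain $\rho(g)^nY$ stabilizes, so $\rho(g)Y=Y$. The stabilizer of
$Y$ in $E$ is thus open, hence equal to $E$. Since $1\in Y$, we get
$Y=\overline{\rho(E)}$. Finally $\overline{\rho(U)}\supseteq
\overline{\rho(U\cap U_0)}=Y$.
\end{proof}

\begin{proposition}\label{bound}
Let $\rho$ be an abstract homomorphism from $G(A)^0$ to the $\KK$-points of an
affine $\KK$-group, and let $\gamma$ be a circle of $G$. Let $H$ and $D$ be the
closures of $\rho(G(A)^0)$ and $\rho(\gamma(S(A)^0))$. Then $H$ and $D$ are
connected and
\[\dim(H)\leq\dim(G)\dim(D).\]
\end{proposition}
\begin{proof}
A group generated by divisible subgroups has no non-trivial finite quotient. So
$H$ and $D$ are connected. Take a frame of conjugates of $\gamma$. The
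corresponding closures $D_1,\dots,D_e$ are conjugate to $D$, since
$G(\RR_0)\subseteq G(A)^0$. By Lemmas~\ref{frame} and~\ref{dense}, the product
map $D_1\times\dots\times D_e\to H$ is dominant.
\end{proof}

\subsection{The groups $\Res(G)$}

In this subsection $\ch(\KK)=0$ and $f:A\to C$ is a ring homomorphism to a
finite-dimensional commutative $\KK$-algebra.

\begin{lemma}\label{Fdense}
If $f(A)$ spans $C$, then $F(G(A)^0)$ is Zariski-dense in $\Res(G)$.
\end{lemma}
\begin{proof}
Choose $a_1,\dots,a_r\in A$ whose images form a basis of $C$. The ball $B$ from
Lemma~\ref{circle} contains $\sum q_ia_i$ for all small rational numbers $q_i$.
Hence $f(B)$ is dense in the affine space $C$. As $F(\kappa(t))=\kappa(f(t))$,
the group $F(S(A)^0)$ is dense in $\Res(S)$. The closure of $F(G(A)^0)$
therefore contains the image of $\Res(S)$ under each circle of a frame. The Lie
algebras of these images span $\fg\otimes C$.
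\end{proof}

\begin{lemma}\label{Res}
\begin{enumerate}
\item The ideals of the Lie algebra $\fg\otimes C$ are the subspaces
$\fg\otimes J$, with $J$ an ideal of $C$.
\item If $\Gamma$ is a connected affine $\KK$-group, every surjective morphism
$\pi:\Gamma\to\Res(G)$ with finite kernel is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $\fg$ is absolutely simple, the operators $\mathrm{ad}(X\otimes c)$
generate the ring $\mathrm{End}_{\RR_0}(\fg)\otimes C$. The subspaces stable
under this ring are the $\fg\otimes J$.

(2) We may assume $\KK$ algebraically closed. Let $U$ be the unipotent radical
of $\Gamma$. Then $\pi(U)$ is the unipotent radical of $\Res(G)$. The isogeny
$\Gamma/U\to\Res(G)/\pi(U)$ has a simply connected semisimple target, so it is
an isomorphism. Thus $\ker(\pi)\subseteq U$. In characteristic $0$ the group $U$
has no non-trivial finite subgroup.
\end{proof}

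\section{Proof of Lemma \ref{main lemma} and Theorem \ref{main theorem}}
\label{sec proofs}

Let $e_1,e_2,e_3$ be the usual basis of the pure quaternions. The circles
$\tau_j(c,s)=c+se_j$ form a frame of $\SU_2$, in any order. Put
\[E=\SU_2(A)^0,\qquad T_j=\tau_j(S(A)^0).\]
The groups $T_j$ are divisible and generate $E$. The rotations coming from $T_j$
fix $e_j$. Let $W\subset\SU_2(\RR_0)\subseteq E$ be the binary octahedral group,
that is, the group of those $w$ for which $\bar w$ is a signed permutation
matrix. For $w\in W$,
\begin{equation}\label{Wact}
\bar we_j=\pm e_l\quad\Longrightarrow\quad
w\,\tau_j(z)\,w^{-1}=\tau_l(z)^{\pm1}.
\end{equation}
In particular, for $l\neq j$ the quaternion $e_l$ inverts $T_j$. So the square
of every element of $T_j$ is a commutator with $e_l$, and $E$ is perfect.

\subsection{Proof of Lemma \ref{main lemma}}

Let $D_j$ be the Zariski closure of $\rho(T_j)$. Write $\fh$ and $\fd_j$ for the
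Lie algebras of $H$ and $D_j$. The groups $D_j$ are connected, commutative and
conjugate in $H$.

\subsubsection{The algebra $C$}\label{sec lie}

\begin{proposition}\label{lie}
There are a finite-dimensional commutative associative unital $\KK$-algebra $C$
and an identification $\fh=C^3$ with the following properties. The bracket is
the cross product, $\fd_j=Ce_j$, and $\Ad(\rho(w))=\bar w$ for $w\in W$.
\end{proposition}
\begin{proof}
The element $-1$ is central in $E$ and so acts trivially on $\fh$. Hence the
quaternions $e_1,e_2,e_3$ act on $\fh$ as commuting operators of square $1$. Let
$\fh_j$ be the subspace on which $e_j$ acts as $1$ and the other two act as
$-1$. The sum of the $\fh_j$ is direct, and $\fd_j\subseteq\fh_j$ by
\eqref{Wact}. On the other hand $\dim(\fh)\leq3\dim(\fd_1)$ by
Proposition~\ref{bound}. Therefore
\[\fh=\fd_1\oplus\fd_2\oplus\fd_3,\qquad\fd_j=\fh_j.\]
It follows that $[\fd_j,\fd_j]=0$, and that $[\fd_j,\fd_l]\subseteq\fd_m$
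whenever $\{j,l,m\}=\{1,2,3\}$.

Let $C$ be the vector space $\fd_1$. For $a\in C$, choose $w\in W$ with
$\bar we_1=e_j$ and put $ae_j:=\Ad(\rho(w))a$. By \eqref{Wact}, an element of
$W$ sending $e_1$ to $\pm e_1$ acts on $\fd_1$ as $\pm1$. So $ae_j$ does not
depend on the choice of $w$, and each $w\in W$ acts on $\fh=C^3$ as the matrix
$\bar w$.

Define a bilinear product on $C$ by $[ae_1,be_2]=(ab)e_3$. Applying the rotation
which permutes $e_1,e_2,e_3$ cyclically, we obtain
\[[ae_2,be_3]=(ab)e_1,\qquad[ae_3,be_1]=(ab)e_2.\]
Applying instead the quarter-turn $e_1\mapsto e_2$, $e_2\mapsto-e_1$, we obtain
$[be_1,ae_2]=(ab)e_3$. Thus $ab=ba$. Since $[ae_1,be_1]=0$, the Jacobi identity
shows that
\[[ae_1,[be_1,ce_2]]=-(a(bc))e_2\]
is symmetric in $a$ and $b$. So $a(bc)=b(ac)$, and $C$ is associative.

As $E$ is perfect, so is $H$. In characteristic $0$ this gives $\fh=[\fh,\fh]$,
that is, $C^2=C$. Apply Nakayama's lemma to $C$, viewed as a finitely generated
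ideal of the unital ring $\KK\oplus C$. It yields an element $u\in C$ with
$(1-u)C=0$, so $C$ is unital.
\end{proof}

The connected subgroups $\Ad(H)$ and $\Res(\SO_3)$ of $\GL_\KK(C^3)$ have the
same Lie algebra, so they coincide. In the same way, $\Ad(D_j)$ is the group
$\Res(\SO_2)$ of rotations fixing $e_j$. We have obtained a homomorphism
\[\theta:=\Ad\circ\rho:E\to\SO_3(C)\]
such that $\theta(T_j)$ fixes $e_j$, and $\theta(w)=\bar w$ for $w\in W$.

\subsubsection{The homomorphism $f$}

For $g\in E$, write $g_{ij}\in A$ for the entries of $\bar g$ and
$\theta(g)_{ij}\in C$ for those of $\theta(g)$.

\begin{lemma}\label{entries}
There is a map $\phi$ from a neighbourhood of $0$ in $A$ to $C$ such that
\begin{equation}\label{offdiag}
\theta(g)_{ij}=\phi(g_{ij})\qquad\text{for } i\neq j \text{ and } g
\text{ near } 1.
\end{equation}
\end{lemma}
\begin{proof}
The function $(c,s)\mapsto\tau_3(c,s)_{12}=-2cs$ is \'etale at the identity of
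$S$. By Lemma~\ref{etale}, every small $a\in A$ equals $t_{12}$ for a unique
$t\in T_3$ near $1$. Put $\phi(a)=\theta(t)_{12}$.

By Lemma~\ref{frame}, every $g$ near $1$ is a product $t'tt''$ of elements
$t'\in T_1$, $t\in T_3$ and $t''\in T_2$ near $1$. The orthogonal matrices
$\bar t'$ and $\theta(t')$ fix $e_1$, while $\bar t''$ and $\theta(t'')$ fix
$e_2$. Hence $g_{12}=t_{12}$ and $\theta(g)_{12}=\theta(t)_{12}$. This is
\eqref{offdiag} for $(i,j)=(1,2)$. Conjugation by the cyclic permutation of the
axes gives the pairs $(2,3)$ and $(3,1)$. Replacing $g$ by $g^{-1}$ transposes
both $\bar g$ and $\theta(g)$, and gives the remaining pairs.
\end{proof}

For $t\in T_j$, the two diagonal entries of $\bar t$ other than the $j$-th are
equal. We denote their value by $u(t)$, and define $\tilde u(t)\in C$ in the
same way from $\theta(t)$. Both functions are invariant under conjugation
by $W$.

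\begin{lemma}\label{identities}
For small $a,b\in A$, and for $t$ near $1$ in any of the groups $T_j$,
\[\phi(ab)=\phi(a)\phi(b),\qquad\phi(u(t)b)=\tilde u(t)\phi(b),\qquad
\phi(a+b)=\phi(a)+\phi(b).\]
\end{lemma}
\begin{proof}
For $g,h$ near $1$ we compare
\[(gh)_{12}=g_{11}h_{12}+g_{12}h_{22}+g_{13}h_{32}\]
with the same formula for $\theta(g)\theta(h)$, using \eqref{offdiag}.

If $g\in T_2$ and $h\in T_1$, only the last term survives in either formula. So
$\phi(g_{13}h_{32})=\phi(g_{13})\phi(h_{32})$. By Lemma~\ref{etale}, the entries
$g_{13}$ and $h_{32}$ independently take all small values. This proves the first
identity.

If $g\in T_2$ and $h\in T_3$, only the first term survives. So
$\phi(u(g)h_{12})=\tilde u(g)\phi(h_{12})$, and $h_{12}$ takes all small values.
This proves the second identity for $T_2$. Conjugation by $W$ extends it to
$T_1$ and $T_3$.

Finally let $g,h\in T_3$. Using the second identity, we find
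\begin{align*}
\phi\big(u(g)h_{12}+u(h)g_{12}\big)
&=\tilde u(g)\phi(h_{12})+\tilde u(h)\phi(g_{12})\\
&=\phi(u(g)h_{12})+\phi(u(h)g_{12}).
\end{align*}
The morphism $S^2\to\mathbb{A}^2$ given by
$(g,h)\mapsto(u(g)h_{12},u(h)g_{12})$ is \'etale at the identity, because $u$
has value $1$ and differential $0$ there. So it reaches every pair of small
elements, and the third identity follows.
\end{proof}

By the third identity, $\phi(a)=n\phi(a/n)$ for small $a$ and every $n\geq1$.
Since $\|a/n\|\to0$ for every $a\in A$, the rule
\[f(a):=n\,\phi(a/n)\qquad(n\text{ large})\]
defines an additive map $f:A\to C$ which agrees with $\phi$ near $0$. It is
multiplicative, as
\[f(ab)=n^2\phi\big((a/n)(b/n)\big)=f(a)f(b).\]

By Lemma~\ref{dense}, the matrices $\theta(t)$ with $t\in T_3$ near $1$ are
Zariski-dense in $\Res(\SO_2)$. Their entries $\theta(t)_{12}=f(t_{12})$ are
therefore dense in $C$. So $f(A)$ spans $C$, and consequently $f(1)=1$.

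Now take a small non-zero rational number $b$ in the second identity of
Lemma~\ref{identities}. We get $\tilde u(t)=f(u(t))$. Together with
\eqref{offdiag}, this shows that $\theta(t)=f(\bar t)$ for $t$ near $1$ in each
$T_j$. These elements generate $E$, by Lemmas~\ref{circle} and~\ref{frame}. The
homomorphisms $\theta$ and $g\mapsto f(\bar g)$ are thus equal, and
Lemma~\ref{main lemma} is proved.\hfill$\Box$

\subsection{Proof of Theorem \ref{main theorem}}

A root of $G$ provides a non-trivial homomorphism $\iota:\SU_2\to G$ over
$\RR_0$. By continuity, $\iota(E)\subseteq G(A)^0$. Let $\gamma$ be the circle
$\iota\circ\tau_1$.

\subsubsection{Positive characteristic}

Let $\ch(\KK)=p>0$ and put $Z=\ker(\rho\circ\iota|_E)$. The elements of
$p$-power order in $\tau_1(S(\RR_0))$ form a divisible group. Its image consists
of unipotent matrices, so it has finite exponent and must be trivial.

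These elements are dense in the circle. Hence $Z$ contains some $c+se_1$ with
$c^2\leq s^2$. It then contains all the conjugates $c+sv$, where $v$ is a pure
unit quaternion over $\RR_0$. Choose two such quaternions $v,v'$ with scalar
product $c^2/s^2$. Then $(c+sv)(c+sv')$ has real part $0$, so it is conjugate to
$e_2$ in $\SU_2(\RR_0)$.

Thus $e_2\in Z$. Taking commutators with $e_2$, we see that $Z$ contains the
squares of the elements of $T_1$, hence all of $T_1$. The conjugates of
$\iota(T_1)$ generate $G(A)^0$ by Lemma~\ref{frame}. So $\rho$ is trivial.

\subsubsection{Characteristic zero}

Apply Lemma~\ref{main lemma} to $\rho\circ\iota$. Let $C$ and $f$ be the
resulting data, and let $H_1$ be the closure of $\rho(\iota(E))$. The Lie
algebra $C^3$ has trivial centre, so the adjoint representation of $H_1$ has
finite kernel.

Let $\Gamma$ be the closure of the image of
\[(F,\rho):G(A)^0\to\Res(G)(\KK)\times\GL_N(\KK),\]
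and let $\pi:\Gamma\to\Res(G)$ be the first projection.

\begin{proposition}\label{graph}
The morphism $\pi$ is an isomorphism.
\end{proposition}
\begin{proof}
By Lemma~\ref{Fdense}, $\pi$ is surjective. Let $D'$ be the closure in
$\Res(S)\times H_1$ of the set of pairs $(F(z),\rho(\gamma(z)))$ with
$z\in S(A)^0$. By Lemma~\ref{main lemma}, the points $(z',h)$ of $D'$ satisfy
the closed condition that $\Ad(h)$ is the rotation defined by $\tau_1(z')$. So
the projection $D'\to\Res(S)$ has finite kernel, and $\dim(D')\leq\dim(C)$.

The closure of $(F,\rho)(\gamma(S(A)^0))$ is a homomorphic image of $D'$.
Proposition~\ref{bound}, applied to $(F,\rho)$, now shows that $\Gamma$ is
connected and that
\[\dim(\Gamma)\leq\dim(G)\dim(C)=\dim(\Res(G)).\]
Hence $\pi$ has finite kernel, and Lemma~\ref{Res}(2) applies.
\end{proof}

Let $\sigma$ be $\pi^{-1}$ followed by the second projection. Then
\eqref{standard} holds. By Lemma~\ref{Fdense}, the image of $\sigma$ is the
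closure of the image of $\rho$.

The kernel of $d\sigma$ is $\fg\otimes J$ for an ideal $J$ of $C$, by
Lemma~\ref{Res}(1). By Lemma~\ref{Fdense} for $\SU_2$, the morphism
$\sigma\circ\Res(\iota)$ maps $\Res(\SU_2)$ onto $H_1$. Both groups have
dimension $3\dim(C)$. So $d\sigma$ is injective on
$d\iota(\mathfrak{su}_2)\otimes C$, which forces $J=0$. The kernel of $\sigma$
is finite, and Theorem~\ref{main theorem} is proved.\hfill$\Box$

\section{Proof of Corollaries \ref{cor rcf}, \ref{cor compact} and
\ref{cor current}}\label{sec cor}

A trivial representation is standard, with $C=0$. So we may assume
$\ch(\KK)=0$.

\subsection{Real closed fields}

Over $\RR$, an absolutely simple Lie algebra with no non-zero nilpotent element
is a compact form. In each dimension this is a first-order statement, so it
holds over $R$. A simply connected semisimple group in characteristic $0$ is
determined by its Lie algebra. This proves the first claim of
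Corollary~\ref{cor rcf}. The second is Theorem~\ref{main theorem} for
example~(c). If $R$ is archimedean then $\cO_R=R$.\hfill$\Box$

\begin{remark}
When $R$ is not archimedean, $\cO_R$ cannot be replaced by $R$. Suppose that a
non-trivial representation is standard with $f$ defined on $R$. An element of
its kernel acts trivially on $\fg\otimes C/J$ for some proper ideal $J$. Since
$R\to C/J$ is injective, that element is central. However, the homomorphism
$G(R)\to G(\RR)$ induced by $\mathrm{st}$ is non-trivial and has non-central
elements in its kernel.
\end{remark}

\subsection{Compact connected groups}

The last claim of Corollary~\ref{cor compact} is Theorem~\ref{main theorem} for
example~(a). To prove the first, put $m=\max(N,9)$.

Let $L$ be a compact simple group of rank $m$ and $J$ any set. Then every
$N$-dimensional abstract representation of $L(\RR)^J$ is trivial. Otherwise
Theorem~\ref{main theorem} would give a morphism $\Res(L)\to\mathrm{SL}_N$ with
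finite kernel and $C\neq0$. This is impossible, since $\Res(L)$ has rank at
least $m>N-1$.

Now consider the product $\prod_iL_i$ of all the simple factors of rank at least
$m$. Each $L_i$ is of classical type. Number its simple roots $1,\dots,n_i$ as
in Bourbaki. Call the intervals $\{(j-1)m+1,\dots,jm\}$ with $jm<n_i$ \emph{odd}
or \emph{even blocks}, according to the parity of $j$. Call
$\{n_i-m+1,\dots,n_i\}$ the \emph{final block}. The blocks cover the diagram.
Odd and even blocks have type $A_m$, and a final block has type $A_m$, $B_m$,
$C_m$ or $D_m$.

Divide the blocks of all the $L_i$ into six families: the odd ones, the even
ones, and the final ones of each of the four types. Distinct blocks of one
family define commuting subgroups. So each family defines a homomorphism
$L(\RR)^J\to\prod_iL_i$ with $L$ of rank $m$, and its image lies in
$\ker(\rho)$.

A maximal torus of $L_i$ is the product of the circles of the simple coroots.
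Hence $\ker(\rho)$ contains a product $\prod_iT^{(i)}$ of maximal tori. Every
element of $\prod_iL_i$ is conjugate to an element of this product, so $\rho$ is
trivial on $\prod_iL_i$.\hfill$\Box$

\subsection{Current groups}

The first claim of Corollary~\ref{cor current} is Theorem~\ref{main theorem} for
example~(b). Suppose that $\KK=\RR$ and that the image is bounded. Compact
linear groups are algebraic, so the Zariski closure of the image has a compact
group of real points. As $\sigma$ has finite kernel, $G(C)$ is compact.

A non-zero ideal of square zero in $C$ would give a closed vector subgroup of
$G(C)$. A factor $\mathbb{C}$ of $C$ would give a factor $G(\mathbb{C})$.
Therefore $C=\RR^r$.

It remains to recall that a ring homomorphism $C^\infty(M)\to\RR$ is an
evaluation. It is the identity on constants, since $\RR$ has no other
endomorphism. The functions in its kernel have a common zero: otherwise, by
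compactness, the kernel would contain an invertible sum of squares. The
homomorphism is evaluation at that zero.\hfill$\Box$

\appendix

\section{Examples of admissible rings}\label{appA}

For Banach algebras, (IF) is the usual implicit function theorem. For
$C^\infty(M)$, let $\psi$ be the real implicit function defined by $P$. The
solution is $b=\psi\circ a$, and its uniqueness is checked pointwise.

In both cases $G(A)^0$ is generated by the elements $\gamma_j(\kappa(t))$ with
$t$ small. Each of them is joined to $1$ by the path $\gamma_j(\kappa(rt))$,
$0\leq r\leq1$. So $G(A)^0$ is open and connected, and it is the identity
component. For $A=\ell^\infty(I)$ we have $G(A)=G(\RR)^I$, because the entries
of orthogonal matrices are bounded. Statement ($*$), applied in each coordinate,
shows that this group has no proper open subgroup.

We turn to a real closed field $R$. Given $P$, there are positive rational
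numbers $\eta_0,\delta_0,\lambda$ for which the following holds over $\RR$. If
$|a|<\delta_0$, then $P(a,b)=0$ has exactly one solution with $|b|<\eta_0$, and
this solution satisfies $|b|\leq\lambda|a|$. By Tarski's principle the same
holds over $R$. This gives (IF) for $\cO_R$, with $\eta<\eta_0$ and
$\delta=\min(\delta_0,\eta/\lambda)$.

The entries of an orthogonal matrix over $R$ lie in $[-1,1]$, so
$G(R)=G(\cO_R)$. Statement ($*$) holds over $R$, and therefore
$G(R)=G(\cO_R)^0$.

\section{The isomorphism $H^1(G(A)^0,\fg_0)\cong\Der(A,\KK)$}\label{appB}

We prove Corollary~\ref{cor H1}. Every derivation $d$ vanishes on $\RR_0$, so
\eqref{cd} applies. For $f=f_0+\eps d$ and $C=\KK[\eps]$ we have
$\Res(G)=\fg_0\rtimes G_0$ and $F=(c_d,F_0)$.

If $d\neq0$ then $f(A)$ spans $C$, so $F$ has dense image by
Lemma~\ref{Fdense}. The image is then contained in no conjugate of $G_0$, which
means that $c_d$ is not a coboundary. The linear map $d\mapsto[c_d]$ is
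therefore injective.

Now let $c:G(A)^0\to V$ be any cocycle, and let $H$ be the closure of the image
of $\rho=(c,F_0)$ in $V\rtimes G_0$. By Lemma~\ref{Fdense}, $H$ projects onto
$G_0$. So $H\cap V$ is a submodule of $V$. If it is zero, $H$ is the graph of a
rational cocycle of $G_0$. Such a cocycle is a coboundary, by complete
reducibility, and then so is $c$.

Otherwise $H=V\rtimes G_0$. Theorem~\ref{main theorem} gives a triple
$(C,f,\sigma)$ for which $d\sigma:\fg\otimes C\to V\rtimes\fg_0$ is an
isomorphism. By Lemma~\ref{Res}(1), the ideal $V$ corresponds to some
$\fg\otimes J$, and $\dim(C/J)=1$. As $V$ is abelian, $J^2=0$. As $V$ is a
minimal ideal, $\dim(J)=1$. Hence $C=\KK[\eps]$ and $f=f_1+\eps d$.

Modulo unipotent radicals, $\sigma$ induces an isogeny $\bar\sigma$ with
$\bar\sigma\circ F_1=F_0$, where $F_1$ is induced by $f_1$. Isogenies preserve
traces in the adjoint representation. So $f_1$ and $f_0$ agree on
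$\mathrm{Tr}(\Ad(g))$ for all $g\in G(A)^0$.

The restriction of this trace to a circle is non-constant, hence \'etale at some
point of $S(\RR_0)$. That point lies in $S(A)^0$, by the argument with ($*$)
applied to $S$. By Lemma~\ref{etale}, the values of the trace cover a ball in
$A$. The additive maps $f_1$ and $f_0$ thus agree on a ball, and so they are
equal. By density $\bar\sigma$ is the identity.

It follows that $\sigma(X,g)=(\mu(X)+b(g),g)$, where $\mu:\fg_0\to V$ is an
isomorphism of $G_0$-modules and $b$ is a rational cocycle, hence a coboundary.
Thus $V\cong\fg_0$, and $c$ is cohomologous to $\mu\circ c_d$. When $V=\fg_0$
the map $\mu$ is a scalar, and $\mu c_d=c_{\mu d}$. This proves both
assertions.\hfill$\Box$

\end{document}
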